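\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,bottom=3cm,top=2cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Rq}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\bf\Large Gram matrices associated with functionals of $\beta$-mixing\\[3pt]
processes: a short proof without mixing rates}
\end{center}
\begin{center}
Claude\\
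Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Gram matrix $n^{-1}\mathcal{X}_n\mathcal{X}_n^T$, where the columns of $\mathcal{X}_n$ are consecutive pieces of one trajectory of a square integrable functional of a stationary sequence. Banna proved that if the sequence is $\beta$-mixing at an arithmetical rate, then the spectral distribution behaves almost surely like that of a Gaussian matrix with independent columns. We give a short proof of this theorem, based on an inequality for log-determinants and a strong law for quadratic forms. The proof needs no mixing rate and applies as soon as the past tail $\sigma$-algebra is trivial.
\end{abstract}

\section{Introduction}

Let $\mathcal{X}_n$ be an $N\times n$ random matrix with $N/n\to c\in(0,\infty)$. When its entries are centered and i.i.d., the limiting spectral distribution (LSD) of the Gram matrix $n^{-1}\mathcal{X}_n\mathcal{X}_n^T$ is the law found by Mar\v{c}enko and Pastur \cite{MaPa}. Silverstein \cite{Si} described the limit for linear images of such columns, and Bai and Zhou \cite{BZ} for independent columns whose quadratic forms concentrate. Columns that are independent copies of a piece of a stationary process were studied by Banna and Merlev\`ede \cite{BaMe} and, with long memory allowed, by Merlev\`ede and Peligrad \cite{MePe}.

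\smallskip
The columns are no longer independent when they are cut from a single trajectory. Pfaffel and Schlemm \cite{PfSc} treated this model for linear processes. Banna \cite{Ba} obtained the almost sure LSD for every centered square integrable functional of a $\beta$-mixing sequence such that
\begin{equation}\label{rate}
\sum_{n\geqslant1}(\log n)^{3\alpha/2}\,n^{-1/2}\beta_n<\infty\quad\text{for some }\alpha>1 .
\end{equation}
Her proof first establishes a concentration inequality by maximal coupling. The expected Stieltjes transform is then handled by big and small blocks, a second coupling, a blockwise Taylor expansion and a Gaussian interpolation, with estimates taken from \cite{BaMe,BaMePe,MePe}.

\smallskip
The method closest to ours is that of Yaskov \cite{Ya14,Ya15}, who follows Girko and Gupta \cite{GG} in exchanging whole columns for Gaussian ones. He observed that dependent columns can be exchanged if their quadratic forms satisfy a weak law of large numbers for matrices that depend on the preceding columns \cite[Section 3]{Ya15}. This yields convergence in probability; the almost sure statements of \cite{Ya14,Ya15} concern independent or $m$-dependent columns. For non-random matrices, he verifies the weak law under the conditions of \cite{MePe}, by Bernstein blocks and a further use of Lindeberg's method. Related universality results appear in \cite{Ya17,Ya25}, which we know only from their abstracts.

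\smallskip
In this note we keep the exchange of columns and shorten the argument in two ways. First, we apply the exchange to the log-determinant. It then becomes a deterministic Lipschitz inequality (Lemma \ref{swap}), which also takes care of the truncation. Second, we prove directly a \emph{strong} law for the resulting quadratic forms (Proposition \ref{qY}): they split into a martingale part and a remainder dominated by an ergodic average. The comparison thus holds along almost every trajectory, and the concentration step, which was the reason for \eqref{rate}, disappears. So do the couplings, the big and small blocks, the Taylor expansion and the interpolation. The only result on random matrices used for the main theorem is the classical LSD of a Wishart matrix, which identifies the limit.

\smallskip
The tools themselves are not new. The log-determinant is essentially the Shannon transform \cite{TV}, and Korada and Montanari \cite{KM} applied Lindeberg's principle to it entry by entry. The approximation \eqref{defY} goes back to Gordin \cite{Go}, and centering a variable given a distant past is the usual device for mixingales, as in Andrews \cite{An}.

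\smallskip
Our dependence assumption is the following. For a sequence $(\varepsilon_k)_{k\in\mathbb{Z}}$, put $\F_k=\sigma(\varepsilon_i,\,i\leqslant k)$. The sequence is called \emph{regular} if $\F_{-\infty}=\bigcap_k\F_k$ is trivial. Every $\beta$-mixing sequence is regular. Indeed, its coefficients satisfy $\beta_n\to0$ and
$$
|\mathbb{P}(A\cap B)-\mathbb{P}(A)\mathbb{P}(B)|\leqslant\beta_n\quad\text{for } A\in\F_{k-n},\ B\in\sigma(\varepsilon_i,\,i\geqslant k),
$$
so an event of $\F_{-\infty}$ is independent of the whole sequence, and hence of itself.

\smallskip
\noindent\textbf{Outline.} The results are stated in Section \ref{results} and illustrated in Section \ref{appl}. Section \ref{main} contains the comparison with the Gaussian matrix and Section \ref{limit} identifies the limit. Section \ref{indep} adapts the argument to independent columns.

\smallskip
\noindent\textbf{Notation.} We write $|x|$ for the Euclidean norm, $\|\cdot\|_r$ for the $\mathbb{L}^r$-norm and $\mathbb{C}^+$ for the open upper half-plane. The set of real symmetric $N\times N$ matrices with spectrum in $[0,1]$ is denoted by $\mathcal{R}_N$. If $A$ is symmetric with eigenvalues $\lambda_1,\dots,\lambda_N$, then $\mu_A=N^{-1}\sum_k\delta_{\lambda_k}$ and $S_A(z)=\int(\lambda-z)^{-1}d\mu_A(\lambda)$.

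\section{Results}\label{results}

Let $(\varepsilon_k)_{k\in\mathbb{Z}}$ be a strictly stationary sequence of real random variables. (Stationarity is also used in \cite{Ba}, through the ergodic theorem.) Let $g:\mathbb{R}^{\mathbb{Z}}\to\mathbb{R}$ be measurable and suppose that
$$
X_k=g(\dots,\varepsilon_{k-1},\varepsilon_k,\varepsilon_{k+1},\dots)
$$
is centered and square integrable. Put $\gamma_k=\E(X_0X_k)$. Let $(Z^{(j)}_k)_{k\in\mathbb{Z}}$, $j\geqslant1$, be centered stationary Gaussian processes with covariances $(\gamma_k)$, independent of each other and of $(\varepsilon_k)$. For $N=N(n)$, define
$$
\bX_j=(X_{(j-1)N+1},\dots,X_{jN})^T,\qquad \bZ_j=(Z^{(j)}_1,\dots,Z^{(j)}_N)^T,
$$
$$
\bB_n=\frac1n\sum_{j=1}^n\bX_j\bX_j^T,\qquad \bG_n=\frac1n\sum_{j=1}^n\bZ_j\bZ_j^T .
$$
All these columns have the covariance matrix $\Gamma_N=(\gamma_{k-\ell})_{1\leqslant k,\ell\leqslant N}$. We begin with the comparison of the two matrices.

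\begin{theo}\label{compare}
Suppose that $(\varepsilon_k)$ is regular and that $N/n\to c\in(0,\infty)$. Then, almost surely,
$$
\lim_{n\to\infty}|S_{\bB_n}(z)-S_{\bG_n}(z)|=0\quad\text{for all } z\in\mathbb{C}^+ .
$$
\end{theo}

The next statement describes the limit. The spectral density $f$ is normalized by $\gamma_k=\int_0^{2\pi}e^{ik\theta}f(\theta)\,d\theta$.

\begin{theo}\label{lsd}
Under the same assumptions, $(X_k)$ has a spectral density $f$. Almost surely, $\mu_{\bB_n}$ and $\mu_{\bG_n}$ converge weakly to the same non-random probability measure $\mu$. If $S$ is the Stieltjes transform of $\mu$ and $\underline{S}=-(1-c)/z+cS(z)$, then
\begin{equation}\label{eqS}
z=-\frac1{\underline{S}}+\frac{c}{2\pi}\int_0^{2\pi}\frac{d\theta}{\underline{S}+(2\pi f(\theta))^{-1}},\qquad z\in\mathbb{C}^+,
\end{equation}
the integrand being $0$ where $f$ vanishes.
\end{theo}

\begin{Rq}
These two theorems contain the main result of \cite{Ba}, Theorem 2.3, without condition \eqref{rate}. Since Stieltjes transforms are bounded by $1/\operatorname{Im}z$, both $\E S_{\bB_n}(z)$ and $\E S_{\bG_n}(z)$ also tend to $S(z)$. Hence $S_{\bB_n}(z)-\E S_{\bB_n}(z)\to0$ a.s.\ and $\E S_{\bB_n}(z)-\E S_{\bG_n}(z)\to0$, which are the conclusions of Theorems 2.1 and 2.2 of \cite{Ba}.
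\end{Rq}

The same estimates give Theorem 2.6 of \cite{Ba}. Let $\bA_n=n^{-1}\sum_{j=1}^n\widetilde\bX_j\widetilde\bX_j^T$, where the $\widetilde\bX_j$ are independent copies of $\bX_1$.

\begin{theo}\label{copies}
Theorems \ref{compare} and \ref{lsd} remain true with $\bA_n$ in place of $\bB_n$.
\end{theo}

\section{Applications}\label{appl}

\subsection*{Slowly mixing Markov chains}
Let $\nu$ be a symmetric law on $[-1,1]$ with a density bounded by $C|x|^a$, where $a>0$. Let $(\varepsilon_k)$ be the stationary chain with kernel $(1-|x|)\delta_x+|x|\nu$ and marginal law proportional to $|x|^{-1}\nu(dx)$. Then $\beta_n=O(n^{-a})$; see \cite{DMR} and \cite[Section 3]{Ba}. The almost sure convergence of $\mu_{\bB_n}$ is obtained in \cite{Ba} for $a>1/2$. Theorem \ref{lsd} gives it for all $a>0$.

\subsection*{Kolmogorov systems}
Let $T$ be a Kolmogorov automorphism of a Lebesgue space. By definition there is a $\sigma$-algebra $\mathcal{K}$ such that the $T^{-k}\mathcal{K}$ increase with $k$, generate all events and have trivial intersection. Choose a real variable $\varepsilon_0$ generating $\mathcal{K}$ up to null sets. Then $\varepsilon_k=\varepsilon_0\circ T^k$ is regular, so our theorems apply to $X_k=h\circ T^k$ for every centered $h\in\mathbb{L}^2$.

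\section{Proof of Theorem \ref{compare}}\label{main}

Fix $t>0$. For a family $x=(x_1,\dots,x_n)$ of vectors of $\mathbb{R}^N$, set
$$
L_t(x)=\frac1N\log\det\Big(t\bI+\frac1n\sum_{j=1}^nx_jx_j^T\Big).
$$
With $\bX=(\bX_j)_{j\leqslant n}$ and $\bZ=(\bZ_j)_{j\leqslant n}$, we shall show that
\begin{equation}\label{goal}
L_t(\bX)-L_t(\bZ)\to0\quad\text{a.s.}
\end{equation}
The theorem will then follow by differentiation.

\subsection{Exchanging the columns}

\begin{lem}\label{swap}
For any two families $x$ and $y$,
$$
t\,|L_t(x)-L_t(y)|\leqslant\frac1{Nn}\sum_{j=1}^n\big|x_j^TR_jx_j-y_j^TR_jy_j\big| ,
$$
where $R_j=\big(\bI+\frac1{nt}\sum_{i<j}x_ix_i^T+\frac1{nt}\sum_{i>j}y_iy_i^T\big)^{-1}\in\mathcal{R}_N$.
\end{lem}

\pf Replace $y_j$ by $x_j$ successively for $j=1,\dots,n$. The identity $\det(R^{-1}+ww^T)=(1+w^TRw)\det R^{-1}$ gives
$$
L_t(x)-L_t(y)=\frac1N\sum_{j=1}^n\Big[\log\Big(1+\frac{x_j^TR_jx_j}{nt}\Big)-\log\Big(1+\frac{y_j^TR_jy_j}{nt}\Big)\Big],
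$$
and $s\mapsto\log(1+s)$ is $1$-Lipschitz on $[0,\infty)$. \epf

\subsection{Approximation by a bounded process}

Let $V$ be a square integrable function of $(\varepsilon_k)$. By regularity and the martingale convergence theorems, we have in $\mathbb{L}^2$
\begin{equation}\label{mct}
\E(V|\F_k)\to V\quad\text{and}\quad\E(V|\F_{-k})\to\E V\qquad\text{as }k\to+\infty .
\end{equation}
If $V$ is shift invariant, then $\|\E(V|\F_k)-\E V\|_2$ does not depend on $k$, so $V$ is constant by \eqref{mct}. Thus $(\varepsilon_k)$ is ergodic.

For an integer $m\geqslant1$, define the stationary sequences
\begin{equation}\label{defY}
U_k=X_k\mathbf{1}_{\{|X_k|\leqslant m\}},\qquad Y_k=\E(U_k|\F_{k+m})-\E(U_k|\F_{k-m}).
\end{equation}
By \eqref{mct}, as $m\to\infty$,
$$
\|X_0-Y_0\|_2\leqslant2\|X_0-U_0\|_2+\|X_0-\E(X_0|\F_m)\|_2+\|\E(X_0|\F_{-m})\|_2\to0 .
$$
Hence $\rho_m:=\|X_0-Y_0\|_2\,(\|X_0\|_2+\|Y_0\|_2)\to0$.

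Let $\bY_j$, $\bY$, $\gamma_k'$ and $\Gamma'_N$ be built from $(Y_k)$ as $\bX_j$, $\bX$, $\gamma_k$ and $\Gamma_N$ are built from $(X_k)$. For $R\in\mathcal{R}_N$ and $v,w\in\mathbb{R}^N$,
\begin{equation}\label{polar}
|v^TRv-w^TRw|=|(v-w)^TR(v+w)|\leqslant|v-w|\,|v+w| .
\end{equation}
Lemma \ref{swap}, the Cauchy--Schwarz inequality and the ergodic theorem therefore give, almost surely,
\begin{equation}\label{XY}
\limsup_{n\to\infty}\,t\,|L_t(\bX)-L_t(\bY)|\leqslant\lim_{n\to\infty}\frac1{Nn}\Big(\sum_{k=1}^{Nn}(X_k-Y_k)^2\sum_{k=1}^{Nn}(X_k+Y_k)^2\Big)^{1/2}\leqslant\rho_m .
\end{equation}
Taking expectations in \eqref{polar} with $v=\bX_1$ and $w=\bY_1$, we also get
\begin{equation}\label{cov}
|\Tr(R\Gamma_N)-\Tr(R\Gamma'_N)|\leqslant N\rho_m\quad\text{for all }R\in\mathcal{R}_N .
\end{equation}

Put $p=2m$. Let $\G_k$ be generated by $\F_{k+m}$ and all the Gaussian processes, and write $\E_k=\E(\,\cdot\,|\G_k)$. By independence, $\E_k$ acts on functions of $(\varepsilon_i)$ as $\E(\,\cdot\,|\F_{k+m})$. Thus
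\begin{equation}\label{propY}
Y_k\text{ is $\G_k$-measurable},\qquad|Y_k|\leqslant p,\qquad\E_{k-p}Y_k=0,
\end{equation}
and consequently
\begin{equation}\label{far}
\E_{k-p}(Y_kY_{k-d})=0\quad\text{and}\quad\gamma'_d=0\qquad\text{for }d\geqslant p .
\end{equation}
Since $|\gamma_d-\gamma_d'|\leqslant\rho_m$ and $m$ is arbitrary, this also shows that $\gamma_d\to0$ as $d\to\infty$.

\subsection{Strong laws for the quadratic forms}

Fix $m$, and let $R_1,\dots,R_n$ be the matrices of Lemma \ref{swap} for $x=\bY$ and $y=\bZ$. The matrix $R_j$ is a function of $\bY_1,\dots,\bY_{j-1}$ and $\bZ_{j+1},\dots,\bZ_n$. In particular, it is $\G_{(j-1)N}$-measurable.

Burkholder's inequality \cite[Theorem 3.2]{Bu} states that $\|\sum\xi_k\|_4\leqslant K\|(\sum\xi_k^2)^{1/2}\|_4$, with an absolute constant $K$, whenever the partial sums form a martingale. The first term need not be centered. Suppose, more generally, that $\xi_1,\dots,\xi_s$ are adapted to a filtration $(\mathcal{A}_k)$ and that $\E(\xi_k|\mathcal{A}_{k-q})=0$ for $k>q$. Applying the inequality to each residue class modulo $q$ gives
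\begin{equation}\label{burk}
\Big\|\sum_{k=1}^s\xi_k\Big\|_4\leqslant Kq\,\Big\|\Big(\sum_{k=1}^s\xi_k^2\Big)^{1/2}\Big\|_4\leqslant Kq\sqrt{s}\,\max_{k\leqslant s}\|\xi_k\|_4 .
\end{equation}

\begin{prop}\label{qY}
Almost surely, $\displaystyle\frac1{Nn}\sum_{j=1}^n\big|\bY_j^TR_j\bY_j-\Tr(R_j\Gamma'_N)\big|\to0$.
\end{prop}

\pf Index the entries $r_{k\ell}$ of $R_j$ by $I_j=\{(j-1)N+1,\dots,jN\}$. Put $a_{kk}=r_{kk}$, and $a_{k\ell}=2r_{k\ell}$ for $\ell<k$. Then
$$
\bY_j^TR_j\bY_j-\Tr(R_j\Gamma'_N)=\sum_{k\in I_j}D_k,\qquad D_k=\sum_{\ell\in I_j,\ \ell\leqslant k}a_{k\ell}\,(Y_kY_\ell-\gamma'_{k-\ell}),
$$
and $D_k$ is $\G_k$-measurable. The rows of $R_j$ have norm at most $1$, so $\sum_\ell a_{k\ell}^2\leqslant4$. The $a_{k\ell}$ are $\G_{(j-1)N}$-measurable, so \eqref{propY} and the first inequality of \eqref{burk}, with $q=p$, give $\|\sum_\ell a_{k\ell}Y_\ell\|_4\leqslant2Kp^2$. By \eqref{far}, $|\sum_\ell a_{k\ell}\gamma'_{k-\ell}|\leqslant2p^3$. Hence
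$$
\|D_k\|_4\leqslant C_p:=2(K+1)p^3 .
$$

Now fix $q\geqslant p$. For $k\in I_j$, set $D_k'=\E_{k-q}D_k$ if $k-q\in I_j$, and $D'_k=0$ otherwise. In the first case the $a_{k\ell}$ are $\G_{k-q}$-measurable, and the terms with $k-\ell\geqslant p$ contribute nothing by \eqref{far}. So in both cases
$$
|D'_k|\leqslant W_k:=2\sum_{d=0}^{p-1}\big|\E_{k-q}(Y_kY_{k-d})-\gamma'_d\big| .
$$
Here $(W_k)$ is a stationary functional of $(\varepsilon_i)$ that does not depend on $n$. Applying \eqref{burk} to $M_j=\sum_{k\in I_j}(D_k-D'_k)$, we arrive at
\begin{equation}\label{split}
\big|\bY_j^TR_j\bY_j-\Tr(R_j\Gamma'_N)\big|\leqslant|M_j|+\sum_{k\in I_j}W_k,\qquad\|M_j\|_4\leqslant2KqC_p\sqrt N .
\end{equation}
The fourth moment of $(Nn)^{-1}\sum_j|M_j|$ is therefore $O(N^{-2})$. This is summable in $n$, so that average tends to $0$ almost surely. By the ergodic theorem, $(Nn)^{-1}\sum_{k=1}^{Nn}W_k\to\E W_0$ almost surely. Finally, $\E W_0\to0$ as $q\to\infty$ by \eqref{mct}. \epf

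\begin{prop}\label{qZ}
Almost surely, $\displaystyle\frac1{Nn}\sum_{j=1}^n\big|\bZ_j^TR_j\bZ_j-\Tr(R_j\Gamma_N)\big|\to0$.
\end{prop}

\pf Let $\eta_j=N^{-1}|\bZ_j^TR_j\bZ_j-\Tr(R_j\Gamma_N)|$ and $\mathcal{H}_j=\sigma(\bY,\bZ_{j+1},\dots,\bZ_n)$. The matrix $R_j$ is $\mathcal{H}_j$-measurable and $\bZ_j$ is independent of $\mathcal{H}_j$. The formula for the variance of a Gaussian quadratic form gives
\begin{equation}\label{var}
\E(\eta_j^2|\mathcal{H}_j)=\frac2{N^2}\Tr\big((R_j\Gamma_N)^2\big)\leqslant\frac2{N^2}\Tr(\Gamma_N^2)\leqslant\frac4N\sum_{d=0}^{N-1}\gamma_d^2\to0 .
\end{equation}
Hence $n^{-1}\sum_j\E(\eta_j|\mathcal{H}_j)\to0$ almost surely. The variables $\eta_j-\E(\eta_j|\mathcal{H}_j)$, taken in the order $j=n,\dots,1$, are martingale differences, and $\|\eta_j\|_4\leqslant\|Z_1^{(1)}\|_8^2+\gamma_0$. By \eqref{burk} with $q=1$, their average has fourth moment $O(n^{-2})$, so it also tends to $0$ almost surely. \epf

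\subsection{Comparison with the Gaussian matrix}\label{end}

Apply Lemma \ref{swap} to $\bY$ and $\bZ$, and insert $\Tr(R_j\Gamma_N')$ and $\Tr(R_j\Gamma_N)$ between the two quadratic forms. The two propositions and \eqref{cov} give $\limsup_n t|L_t(\bY)-L_t(\bZ)|\leqslant\rho_m$ almost surely. Adding \eqref{XY} and letting $m\to\infty$ proves \eqref{goal}.

Fix an outcome for which \eqref{goal} holds for all rational $t>0$. With the principal branch of the logarithm, the functions
$$
u_n(z)=\int\log(\lambda-z)\,d(\mu_{\bB_n}-\mu_{\bG_n})(\lambda)
$$
are holomorphic on $\mathbb{C}\setminus[0,\infty)$, and $u_n(-t)=L_t(\bX)-L_t(\bZ)\to0$ for rational $t>0$. Their derivatives $u_n'=S_{\bG_n}-S_{\bB_n}$ are bounded by $2/\operatorname{dist}(z,[0,\infty))$. As $u_n(-1)$ is bounded, the sequence $(u_n)$ is locally bounded. By Vitali's theorem $u_n\to0$ locally uniformly, and therefore $u_n'\to0$. \epf

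\section{Proof of Theorem \ref{lsd}}\label{limit}

\subsection{The spectrum of the covariance matrix}

The spectral measures of $(X_k)$, $(Y_k)$ and $(X_k-Y_k)$ satisfy $\nu_X\leqslant2\nu_Y+2\nu_{X-Y}$, and $\nu_Y$ has a density by \eqref{far}. So the singular part of $\nu_X$ has mass at most $2\|X_0-Y_0\|_2^2$ for every $m$. Hence $f$ exists.

Put $F=2\pi f$, write $\langle h\rangle=\frac1{2\pi}\int_0^{2\pi}h(\theta)\,d\theta$, and let $H$ be the law of $F(\theta)$ for $\theta$ uniform on $[0,2\pi]$. We need Szeg\H{o}'s theorem for an integrable symbol, namely that $\mu_{\Gamma_N}\to H$ weakly. For completeness we recall its proof by the convexity argument of Berezin \cite{Be} and Lieb \cite{Li}.

Let $v_1,\dots,v_N$ be real orthonormal eigenvectors of $\Gamma_N$, with eigenvalues $\tau_1,\dots,\tau_N$, and let $w_k(\theta)=|\sum_\ell v_k(\ell)e^{i\ell\theta}|^2$. Then
$$
\langle w_k\rangle=1,\qquad\langle w_kF\rangle=\tau_k,\qquad\frac1N\sum_kw_k=1,\qquad\frac1N\sum_k\tau_kw_k=F_N,
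$$
where $F_N(\theta)=\sum_{|d|<N}(1-|d|/N)\gamma_de^{-id\theta}$ is the Fej\'er mean of $F$. For $\phi(x)=e^{-sx}$ with $s>0$, two applications of Jensen's inequality give
$$
\langle\phi(F_N)\rangle\leqslant\frac1N\sum_k\phi(\tau_k)\leqslant\langle\phi(F)\rangle .
$$
Since $F_N\to F$ in $\mathbb{L}^1$ and $\phi$ is Lipschitz on $[0,\infty)$, the left side tends to the right side. Thus the Laplace transform of $\mu_{\Gamma_N}$ converges to that of $H$.

\subsection{The Gaussian limit}

We use the following case of \cite[Theorem 1.1]{Si}. Let $\mathcal{W}_n$ be $N\times n$ matrices on a common probability space, each with i.i.d.\ standard normal entries, and let $N/n\to c\in(0,\infty)$. Let $\Gamma_N$ be non-random non-negative definite matrices such that $\mu_{\Gamma_N}$ converges weakly to a probability measure $H$. Then the spectral measure of $n^{-1}\Gamma_N^{1/2}\mathcal{W}_n\mathcal{W}_n^T\Gamma_N^{1/2}$ almost surely converges weakly to a non-random probability measure $\mu$, for which $\underline{S}$ is the unique solution in $\mathbb{C}^+$ of
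\begin{equation}\label{MP}
z=-\frac1{\underline{S}}+c\int\frac{\tau\,dH(\tau)}{1+\tau\underline{S}} .
\end{equation}

If $\gamma_0=0$, all our matrices vanish and Theorem \ref{lsd} is trivial. Otherwise $\tau_k=\langle w_kF\rangle>0$, because $w_k$ has finitely many zeros. We may then take for $\mathcal{W}_n$ the matrix with columns $\Gamma_N^{-1/2}\bZ_j$. It follows that $\mu_{\bG_n}\to\mu$ almost surely, and \eqref{MP} is \eqref{eqS}. By Theorem \ref{compare}, almost surely $S_{\bB_n}\to S$ on $\mathbb{C}^+$, that is, $\mu_{\bB_n}\to\mu$ weakly. \epf

\section{Proof of Theorem \ref{copies}}\label{indep}

Changing one column changes $S_{\bA_n}(z)$ by at most $2/(N\operatorname{Im}z)$; see \cite[Lemma 2.6]{SB}. The columns being independent, the Azuma--Hoeffding inequality gives $S_{\bA_n}(z)-\E S_{\bA_n}(z)\to0$ almost surely. So it suffices to show that $S_{\bA_n}(z)\to S(z)$ in probability. For this we may build $\widetilde\bX_j$ and its approximation $\widetilde\bY_j$ from the $j$-th of a sequence of independent copies of $(\varepsilon_k)$, independent of the Gaussian processes.

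Lemma \ref{swap} and \eqref{polar} give $t\,\E|L_t(\widetilde\bX)-L_t(\widetilde\bY)|\leqslant\rho_m$. In the comparison of $\widetilde\bY$ with $\bZ$, the matrix $R_j$ is independent of $(\widetilde\bY_j,\bZ_j)$. We condition on it and use \eqref{cov}, \eqref{var} and \eqref{split}, whose proofs apply to any fixed matrix of $\mathcal{R}_N$. This yields
$$
\limsup_{n\to\infty}\,t\,\E|L_t(\widetilde\bX)-L_t(\bZ)|\leqslant2\rho_m+\E W_0 .
$$
Letting $q\to\infty$ and then $m\to\infty$ shows that the left side is $0$. Every subsequence therefore has a further subsequence along which $L_t(\widetilde\bX)-L_t(\bZ)\to0$ almost surely for all rational $t>0$. Along it, $S_{\bA_n}-S_{\bG_n}\to0$ almost surely, as in Section \ref{end}. Hence $S_{\bA_n}(z)\to S(z)$ in probability. \epf

\end{document}
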